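\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ee}{\mathbf e}

\title{On the growth of zero-sum Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph and let $q\ge2$ divide $e(G)$. The zero-sum
Ramsey number $R(G,\Z_q)$ is the smallest $N$ for which every labeling of
$E(K_N)$ by $\Z_q$ has a copy of $G$ with label sum zero. We study its growth
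when $q$ grows with $G$.

Let $\lambda_j(G)$ be the least degeneracy of a subgraph of $G$ with at least
$j$ edges. We prove that every graph satisfies
$\lambda_q(G)/24\le\log R(G,\Z_q)\le\lambda_{q^*}(G)(\log n)^{O(1)}$, where
$q^*=q(\log n)^{O(1)}$ and the upper bound applies whenever $q^*\le e(G)$.
For complete graphs and balanced complete bipartite graphs we obtain the exact
order of the exponent: $R(G,\Z_q)=2^{\Theta(q/n)}$ for every admissible
$q\ge n\log^4n$, and $R(G,\Z_q)$ is at most quasi-polynomial for every smaller
modulus.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey theory asks how large a complete graph must be before every
labeling of its edges by a finite abelian group contains a given graph with
label sum zero. Bialostocki and Dierker~\cite{BD1990,BD1992} introduced the
question as a graph version of the Erd\H{o}s--Ginzburg--Ziv
theorem~\cite{EGZ}, and Caro~\cite{Caro1996} surveys its early history.

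Let $G$ be a graph with at least one edge, and let $\Gamma$ be an abelian group
whose order divides $e(G)$. The \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is
the smallest $N$ such that, for every $w\colon E(K_N)\to\Gamma$, the labels of
some copy of $G$ add up to zero. Monochromatic copies have this property, so
the number is finite. The main case is $\Gamma=\Z_q$.

When $q$ is small, the known values are close to $n=|V(G)|$.
Caro~\cite{Caro1994} determined $R(G,\Z_2)$ for all graphs, and Chi and
He~\cite{ChiHeZ3} proved that $R(G,\Z_3)\le n+8$. Alon and
Caro~\cite{AlonCaro} showed that $R(K_n,\Z_q)\le n+O(q^3\log q)$ once $n$ is
large in terms of $q$. For complete bipartite graphs, Chi and He~\cite{ChiHe}
proved that $R(K_{s,qk},\Z_q)=s+qk$ whenever $s\ge S(q)$, where
$S(q)\le2R(K_q,\Z_{q/\gcd(q,2)})$. Wang and Wang~\cite{WangWang} found the
exact threshold when $q$ is a power of two.

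At the other extreme, $R(G,\Z_{e(G)})$ is at least the two-color Ramsey number
$r(G)$, because a $\{0,1\}$-labeled copy is then zero-sum only if it is
monochromatic. For complete graphs this is exponential in
$n$~\cite{Erdos1947}. Upper bounds that allow the modulus to grow have mainly
concerned sparse graphs. Katz, Lian, Malekshahian and Shapiro~\cite{KLMS}
proved a linear bound for graphs of bounded degree, and for prime moduli there
are bounds for forests~\cite{CD}, for degenerate graphs~\cite{Shapiro} and for
graphs with a large $2$-packing~\cite{HS}. These results leave open where, and
how fast, a dense graph passes from one extreme to the other. We know of no
published subexponential upper bound even for $R(K_n,\Z_n)$ with $n$ an
arbitrary odd integer.

Our first result identifies the graph parameter that controls this transition.
Recall that a graph is \emph{$\lambda$-degenerate} if its vertices can be
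ordered so that each has at most $\lambda$ earlier neighbors. For
$0<j\le e(G)$, let $\lambda_j(G)$ be the least $\lambda$ such that $G$ has a
$\lambda$-degenerate subgraph with at least $j$ edges. Logarithms are natural
unless a base is shown.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $G$ be an
$n$-vertex graph, let $q\ge2$ divide $e(G)$, and put $q^*=Cq\log^{42}n$. Then
\[
 \log R(G,\Z_q)\ge\frac{\lambda_q(G)}{24}.
\]
If $q^*\le e(G)$, then every abelian group $\Gamma$ of order $q$ satisfies
\[
 \log R(G,\Gamma)\le C\,\lambda_{q^*}(G)\log^8n .
\]
\end{theorem}

Thus, up to polylogarithmic factors in the modulus and in the exponent, the
zero-sum Ramsey number of $G$ is determined by the sparsest way of choosing $q$
of its edges. The rest of $G$ may be arbitrarily dense.
Theorem~\ref{thm:general} is a zero-sum counterpart of the estimate
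$\log r(G)=\Theta(d(G)+\log n)$, with $d(G)$ the degeneracy of $G$, which was
conjectured in~\cite[Conjecture~2.16]{CFS} and is noted there to hold up to a
factor $\log^2d(G)$.

We always have $\lambda_q(G)\ge q/n$. For a regular graph,
Lemma~\ref{lem:order} below gives $\lambda_j(G)\le\lceil2j/n\rceil$. Hence
\begin{equation}\label{eq:regular}
 \frac{q}{24n}\le\log R(G,\Z_q)=O\Bigl(\Bigl(1+\frac qn\Bigr)\log^{50}n\Bigr)
\end{equation}
for every regular graph with $q^*\le e(G)$. The same bounds hold for every
$K_{s,t}$ and \emph{every} $q\ge2$ dividing $st$. Indeed, let $s\le t$. If
$q^*\le st$, then $\lambda_{q^*}(K_{s,t})\le\lceil q^*/t\rceil$. Otherwise
$s<q^*/t$, and the pigeonhole principle finds a monochromatic $K_{s,t}$ among
$qs+qt\binom{qs}{s}=e^{O(s\log n)}$ vertices.

Our second result removes the polylogarithmic factor from \eqref{eq:regular}
for complete graphs, for balanced complete bipartite graphs, and for all graphs
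that contain a linear-size balanced complete bipartite subgraph. It covers
every admissible modulus.

\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is a constant $C$ with the following property. Let
$G$ be an $n$-vertex graph containing $K_{s,s}$ with $s\ge\delta n$, and let
$q\ge2$ divide $e(G)$. Then
\[
 \frac{q}{24n}\le\log R(G,\Z_q)\le C\Bigl(\frac qn+\log^4n\Bigr).
\]
The upper bound holds for every abelian group of order $q$.
\end{theorem}

In particular,
\[
 R(K_n,\Z_q)=2^{\Theta(q/n)}\qquad\text{whenever }q\,\Big|\binom n2
 \text{ and }q\ge n\log^4n,
\]
and the same is true of $K_{n,n}$ when $q\mid n^2$. So the transition begins at
$q=n^{1+o(1)}$, and all growth rates $\exp(n^{\alpha+o(1)})$ with
$0<\alpha\le1$ occur. Theorem~\ref{thm:sharp} also bounds the threshold of Chi
and He by $S(q)\le\exp(O(\log^4q))$.

We have not optimized the powers of $\log n$. We also do not know whether $q^*$
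can be replaced by $q$ in Theorem~\ref{thm:general}. As it stands, that theorem
gives no upper bound when $q^*>e(G)$, and for special graphs $\lambda_{q^*}$ is
much larger than $\lambda_q$.

The lower bound uses a random $\{0,1\}$-labeling, as in~\cite{Erdos1947} and in
Caro's lower bounds for large moduli~\cite{Caro1992,Caro1993}. The upper bounds
rest on switching vertices between two positions and on passing to subgroups.
Both devices are used in~\cite{KLMS}, and the alternating sum on a four-cycle
is used in~\cite{ChiHeZ3}. In a dense graph different switches interfere with
each other. We therefore use only polylogarithmically many switches, each
moving a large block of vertices, and we remove most of the interference by
Cauchy--Schwarz, as in the decoupling of quadratic forms~\cite{CTV}. We also
use dependent random choice~\cite{AKS,FoxSudakov} and a greedy argument in the
style of Erd\H{o}s and Szemer\'edi~\cite{ErdosSzemeredi}.

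Section~\ref{sec:defs} develops the switching method, and
Section~\ref{sec:general} applies it to prove Theorem~\ref{thm:general}.
Section~\ref{sec:sharp} deduces Theorem~\ref{thm:sharp} from two further
lemmas, which are proved in Section~\ref{sec:lemmas}.

\section{Definitions and lemmas}\label{sec:defs}

In this section $G$ has $n$ vertices, $\Gamma$ is an abelian group whose order
$q\ge2$ divides $e(G)$, and $w$ is a $\Gamma$-labeling of the edges of a
complete graph, called the \emph{host}. For the trivial group we have
$R(G,\{0\})=n$. We write $w(X,y)=\sum_{x\in X}w(xy)$.

A \emph{character} is a homomorphism $\chi\colon\Gamma\to\mathbb R/\Z$. If
$\chi$ has order $d$, then its image is $\frac1d\Z/\Z$ and its kernel has order
$q/d$. We write $\|\theta\|$ for the distance from $\theta$ to the nearest
integer, and $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. A set of host vertices
is \emph{$\chi$-constant} if $\chi\circ w$ takes a single value on its edges.

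\begin{lemma}\label{lem:kernel}
If the host has no zero-sum copy of $G$, then it has no $\chi$-constant set of
size $R(G,\ker\chi)$.
\end{lemma}
\begin{proof}
On such a set the labels lie in a coset $c+\ker\chi$. The labeling $w-c$ has a
zero-sum copy of $G$ there, and $e(G)c=0$.
\end{proof}

For disjoint ordered pairs $\bx=(x^0,x^1)$ and $\by=(y^0,y^1)$ of host
vertices, put
\[
 \beta(\bx,\by)=w(x^1y^1)-w(x^1y^0)-w(x^0y^1)+w(x^0y^0).
\]
Let $A_1,\dots,A_T,B_1,\dots,B_T$ be disjoint subsets of $V(G)$. Assign to each
vertex $v$ in their union a pair $\mathbf v=(v^0,v^1)$ of host vertices, with
all these host vertices distinct, and put
\[
 \beta_{ij}=\sum_{uv\in E(G):\ u\in A_i,\ v\in B_j}\beta(\mathbf u,\mathbf v).
\]
We call this a \emph{switching system} if $\beta_{ij}=0$ whenever $j>i$. Its
\emph{bias} at $\chi$ is
$b(\chi)=\exp\bigl(-\frac14\sum_i\|\chi(\beta_{ii})\|^2\bigr)$.

\begin{lemma}\label{lem:switch}
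Suppose that the host has at least $2n$ vertices, and that we are given one or
more switching systems which are disjoint both in $G$ and in the host. Let
$b^*(\chi)$ be the least of their biases at $\chi$. If
$\sum_{\chi\ne0}b^*(\chi)<1$, then the host contains a zero-sum copy of $G$.
\end{lemma}
\begin{proof}
Give each vertex of $G$ outside the systems a fixed unused image. In each
system choose independent uniform bits $\epsilon_i,\eta_i$, and send $u\in A_i$
to $u^{\epsilon_i}$ and $v\in B_i$ to $v^{\eta_i}$. Let $W$ be the label sum of
the resulting copy. Consider one system and condition on the bits of the
others. Then
\[
 W=Q(\epsilon)+Q'(\eta)+\sum_{j\le i}\epsilon_i\eta_j\beta_{ij}
\]
for some functions $Q$ and $Q'$. Let $\eta'$ be an independent copy of $\eta$,
and put $\theta_i=\sum_{j\le i}(\eta_j-\eta_j')\chi(\beta_{ij})$. By
Cauchy--Schwarz,
\[
 |\E\,\ee(\chi(W))|^2
 \le\E_\epsilon\bigl|\E_\eta\,\ee(\chi(W))\bigr|^2
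 \le\E_{\eta,\eta'}\Bigl|\E_\epsilon\,\ee\Bigl(\sum_i\epsilon_i\theta_i\Bigr)\Bigr|
 =\E_{\eta,\eta'}\prod_i|\cos\pi\theta_i|.
\]
Given $\eta_i'$ and all $\eta_j,\eta_j'$ with $j<i$, the variable $\theta_i$
takes two equally likely values that differ by $\chi(\beta_{ii})$. One of them
has norm at least $\|\chi(\beta_{ii})\|/2$. Since
$|\cos\pi\theta|\le1-4\|\theta\|^2$, the conditional mean of
$|\cos\pi\theta_i|$ is at most $1-\frac12\|\chi(\beta_{ii})\|^2$. Revealing the
bits in order bounds the last expectation by $b(\chi)^2$.

Removing the conditioning, we get $|\E\,\ee(\chi(W))|\le b^*(\chi)$. Therefore
$\Pr(W=0)=\frac1q\sum_\chi\E\,\ee(\chi(W))>0$.
\end{proof}

To build switching systems we need a vertex that sees many different labels.
If $\cX$ is a set of nonzero characters, we say that a host set $U$ is
\emph{$(\cX,M)$-free} if it has no $\chi$-constant subset of size $M$ for any
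$\chi\in\cX$.

\begin{lemma}\label{lem:rich}
Let $U$ be $(\cX,M)$-free with $|U|\ge q^3rM$, where $r$ is a positive integer.
For $x\in U$, let $P_x$ be the set of labels that occur on at least $r$ edges
from $x$ to $U$. Then there is an $x\in U$ such that every $\chi\in\cX$ takes
at least two values on $P_x$.
\end{lemma}
\begin{proof}
Otherwise each $x$ has a pair $(\chi,\theta)$ with $\chi\in\cX$,
$\theta\in\chi(\Gamma)$ and $\chi(P_x)\subseteq\{\theta\}$. At least $qrM$
vertices have the same pair. Among them, the edges with
$\chi(w(xy))\ne\theta$ form a graph of maximum degree less than $qr$. This
graph has an independent set of size $M$, and that set is $\chi$-constant.
\end{proof}

For the rest of this section, fix an integer $\ell\ge2$ with $q<2^\ell$, and
put
\begin{equation}\label{eq:parameters}
 T=2^{10}\ell^3,\qquad\Lambda=2^{5\ell T}.
\end{equation}
A \emph{ladder} of width $r$ and type $(g_1,\dots,g_T)\in\Gamma^T$ consists of
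disjoint pairs $\bx_i$ and $\by_{i,k}$, for $1\le i\le T$ and $1\le k\le r$,
such that
\[
 \beta(\bx_i,\by_{i,k})=g_i\qquad\text{and}\qquad
 \beta(\bx_i,\by_{j,k})=0\quad\text{for }j>i.
\]
Let $\cX$ be nonempty, and let $d_{\cX}$ be the largest order of a character in
$\cX$. A type is \emph{good} for $\cX$ if there are integers $m_i\ge0$ with
$2^{m_i}\le d_{\cX}$ such that
\begin{equation}\label{eq:good}
 \sum_{i=1}^T\|\chi(t_ig_i)\|^2\ge4\ell
 \quad\text{for all $\chi\in\cX$ and all integers $t_i\in[2^{m_i},2^{m_i+1})$}.
\end{equation}

\begin{lemma}\label{lem:ladder}
Every $(\cX,M)$-free set $U$ with $|U|\ge2^{4\ell T}M$ contains a ladder of
width $2^\ell$ whose type is good for $\cX$.
\end{lemma}
\begin{proof}
We build the ladder at random in $T$ steps, starting from $U_1=U$. At step $i$,
choose any $x_i^0\in U_i$, and let $U_i'$ be a largest subset of
$U_i\setminus\{x_i^0\}$ on which $w(x_i^0y)$ is constant. Apply
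Lemma~\ref{lem:rich} to $U_i'$ with $r=2^\ell$, obtaining a vertex $x_i^1$ and
a set of labels $P$. Fix $p\in P$. The subgroup generated by $P-p$ is generated
by at most $\ell$ nonzero elements of $P-p$, and each $\chi\in\cX$ is nonzero
on at least one of them. Choose $g_i$ uniformly among these generators, and
choose $m_i$ independently and uniformly among the at most $\ell$ permitted
values.

Choose disjoint pairs $\by_{i,k}$ in $U_i'$ with $w(x_i^1y_{i,k}^0)=p$ and
$w(x_i^1y_{i,k}^1)=p+g_i$. Let $U_{i+1}$ be a largest set of unused vertices of
$U_i'$ on which $w(x_i^1y)$ is constant. As long as $|U_i|\ge2^{6\ell}M$,
Lemma~\ref{lem:rich} applies and $|U_{i+1}|\ge|U_i|/(4q^2)\ge2^{-3\ell}|U_i|$.
Thus all $T$ steps can be carried out, and they produce a ladder.

Say that step $i$ \emph{hits} $\chi$ if $\|\chi(tg_i)\|\ge1/8$ for all integers
$t\in[2^{m_i},2^{m_i+1})$. Suppose that $\theta=\|\chi(g_i)\|>0$, so that
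$\theta\ge1/d_{\cX}$, and let $m\ge0$ be least with $2^m\theta\ge1/8$. Either
$m=0$ or $2^m\theta<1/4$. In both cases $m$ is permitted, and the choice
$m_i=m$ hits $\chi$. So each step hits $\chi$ with conditional probability at
least $\ell^{-2}$. The number $H$ of steps that hit $\chi$ therefore satisfies
$\E\,2^{-H}\le(1-\frac1{2\ell^2})^T\le e^{-512\ell}$, and Markov's inequality
gives $\Pr(H<256\ell)<2^{-\ell}$. With positive probability every
$\chi\in\cX$ is hit at least $256\ell$ times, which gives \eqref{eq:good}.
\end{proof}

Next we describe the parts of $G$ that will be placed on ladders. A
\emph{frame of capacity $D$} consists of disjoint sets
$A_1,\dots,A_T,B_1,\dots,B_T\subseteq V(G)$ with $e(A_i,B_i)\ge D$ for every
$i$. Its \emph{graph} consists of all edges of $G$ between $A=\bigcup A_i$ and
$B=\bigcup B_i$. Its \emph{degree} is the largest number of neighbors in $A$ of
a vertex of $B$. A frame is \emph{thin} if each component of its graph has at
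most one vertex in each $A_i$. Frames of degree one are thin, and so are frames
in which every $A_i$ is a single vertex.

\begin{lemma}\label{lem:frame}
Suppose that $G$ has a frame of capacity at least $d_{\cX}$, and let $U$ be
$(\cX,M)$-free, where $M\ge n$. Assume that
\begin{enumerate}
\item[(a)] the frame is thin and $|U|\ge\Lambda M$, or
\item[(b)] the frame has degree at most $\lambda$ and
$|U|\ge(\Lambda M)^{10\lambda T}$.
\end{enumerate}
Then there is a switching system, contained in the frame and in $U$, whose bias
is less than $1/q$ at every $\chi\in\cX$.
\end{lemma}
\begin{proof}
In each case we shall first select a good type $(g_1,\dots,g_T)$, with
exponents $m_i$. We then \emph{trim} the frame, replacing $(A_i,B_i)$ by a
minimal pair of subsets that spans $t_i\ge2^{m_i}$ edges. This pair has no
isolated vertex. Also $t_i<2^{m_i+1}\le2^\ell$. Indeed, if $t_i\ge2^{m_i+1}$,
then one side has at least two vertices, and deleting one of least degree on
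that side keeps at least half of the edges. It then suffices to assign disjoint
host pairs so that, for every edge $uv$ with $u\in A_i$ and $v\in B_j$,
\begin{equation}\label{eq:pattern}
 \beta(\mathbf u,\mathbf v)=g_i\ \text{ if }j=i,\qquad
 \beta(\mathbf u,\mathbf v)=0\ \text{ if }j>i.
\end{equation}
This gives a switching system with $\beta_{ii}=t_ig_i$. By \eqref{eq:good}, its
bias on $\cX$ is at most $e^{-\ell}<1/q$.

(a) Apply Lemma~\ref{lem:ladder} repeatedly to find $2^\ell T\cdot2^{\ell T}$
disjoint ladders of good type. This is possible because together they use at
most $2^{2\ell T}$ vertices. There are at most $2^{\ell T}$ types, so
$2^\ell T$ of the ladders have the same type. Trim the frame for this type. Its
graph now has at most $2^\ell T$ components, and we give each component its own
ladder. Assign $\bx_i$ to the vertex of the component in $A_i$, if there is
one, and distinct pairs $\by_{j,k}$ to its vertices in $B_j$. Then
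\eqref{eq:pattern} holds.

(b) Put $M'=2^{4\ell T}M$. Every $M'$-subset of $U$ contains a ladder of width
one and good type. Hence a random sequence of $4T$ distinct vertices of $U$ is
such a ladder with probability at least $(M')^{-4T}$, and some fixed good type
occurs with probability $\rho\ge(\Lambda M)^{-4T}$. Trim the frame for this
type.

Let $h=\lfloor|U|/4T\rfloor$, so that $h\ge2n^2\rho^{-2\lambda}$. Choose at
random $h$ \emph{left} sequences $(\bx_1,\dots,\bx_T)$ and $h$ \emph{right}
sequences $(\by_1,\dots,\by_T)$, with all vertices distinct. Join a left and a
right sequence if together they form a ladder of the fixed type. For some
choice this bipartite graph has at least $\rho h^2$ edges.

We now use dependent random choice. Pick $2\lambda$ right sequences
independently and uniformly, and let $Z$ be their common neighborhood. By
convexity, $\E|Z|\ge\rho^{2\lambda}h\ge n+1$. The expected number of subsets of
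$Z$ that have size at most $\lambda$ and fewer than $n$ common neighbors is at
most $\lambda h^\lambda(n/h)^{2\lambda}\le1$. Deleting one member of each such
subset, we obtain for some choice $n$ left sequences, any at most $\lambda$ of
which have at least $n$ common neighbors. Map $A$ injectively to these
sequences, and then map $B$ greedily to distinct right sequences so that edges
go to edges. Give each $u\in A_i$ the $i$th pair of its sequence, and each
$v\in B_j$ the $j$th pair of its sequence. Again \eqref{eq:pattern} holds.
\end{proof}

\begin{proposition}\label{prop:thin}
If $G$ has a thin frame of capacity $q$, then $R(G,\Gamma)\le\Lambda^\ell n$.
\end{proposition}
\begin{proof}
Let $M=\max_{\chi\ne0}R(G,\ker\chi)$, and let $\cX$ be the set of all nonzero
characters. A host on $\Lambda M$ vertices with no zero-sum copy of $G$ would
be $(\cX,M)$-free by Lemma~\ref{lem:kernel}. Lemmas~\ref{lem:frame}(a)
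and~\ref{lem:switch} would then produce such a copy. Thus
$R(G,\Gamma)\le\Lambda M$. The same argument applies to every nontrivial
subgroup of $\Gamma$, and a chain of subgroups has fewer than $\ell$ steps.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{The lower bound}

\begin{lemma}\label{lem:order}
If $L$ is a positive integer, then every graph with $n'$ vertices and minimum
degree at least $L$ has an $L$-degenerate subgraph with at least $Ln'/2$ edges.
\end{lemma}
\begin{proof}
Order the vertices at random. The number $j_v$ of earlier neighbors of $v$ is
uniform on $\{0,\dots,\deg v\}$, so $\E\min\{j_v,L\}\ge L/2$. For each $v$,
keep $\min\{j_v,L\}$ of the edges from $v$ to earlier vertices.
\end{proof}

Put $L=\lambda_q(G)-1$. Since $R(G,\Z_q)\ge n\ge3$, we may assume that
$L\ge1$. Repeatedly delete from $G$ a vertex of degree at most $L$. As $G$ is
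not $L$-degenerate, a nonempty graph $G'$ of minimum degree greater than $L$
remains. Let $n'=|V(G')|$ and $e_0=e(G)-e(G')$. The deleted edges, together
with the subgraph of $G'$ given by Lemma~\ref{lem:order}, form an
$L$-degenerate graph. Therefore
\begin{equation}\label{eq:core}
 e_0+Ln'/2\le q-1.
\end{equation}

Let $N=\lfloor e^{L/12}/2\rfloor$. Label each edge of $K_N$ independently by
$1$ with probability $Ln'/(4e(G'))$, and by $0$ otherwise. The number of edges
labeled $1$ in a fixed copy of $G'$ is binomial with mean $\mu=Ln'/4$. By
Chernoff's inequality, it lies outside $[1,2\mu]$ with probability at most
$e^{-\mu}+e^{-\mu/3}\le2e^{-Ln'/12}$. Since $2N^{n'}e^{-Ln'/12}<1$, there is a
labeling in which this number lies in $[1,Ln'/2]$ for every copy of $G'$. By
\eqref{eq:core}, every copy of $G$ then has between $1$ and $q-1$ edges labeled
$1$. Hence $R(G,\Z_q)>e^{L/12}/2$. Multiplying this by $R(G,\Z_q)\ge3$ gives
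$R(G,\Z_q)^2>e^{(L+1)/12}$, which is the required bound.

\subsection{The upper bound}

If $G_0$ is obtained by deleting the isolated vertices of $G$, then
$R(G,\Gamma)\le\max\{n,R(G_0,\Gamma)\}$. So we may assume that $G$ has no
isolated vertex. Put $\ell=\lceil2\log_2n\rceil$, and define $T$ and $\Lambda$
by \eqref{eq:parameters}. We use these values for $\Gamma$ and for all its
subgroups. We take $C$ large enough that $q^*\ge T^{14}q$. The next two lemmas
find frames in an induced subgraph $H$ of $G$.

\begin{lemma}\label{lem:extract}
Suppose that $H$ has maximum degree at most $\Delta$, where $\Delta\ge1$, and
that $\sum_v\min\{\deg_Hv,\lambda\}\ge T^4\Delta$ for a positive integer
$\lambda$. Then $H$ has disjoint vertex sets $A_0,\dots,A_T,B_0,\dots,B_T$ such
that $e(A_i,B_i)\ge4T\Delta$ for every $i$, and every vertex of $\bigcup B_i$
has at most $\lambda$ neighbors in $\bigcup A_i$.
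\end{lemma}
\begin{proof}
There are at most $\ell$ dyadic ranges of positive degrees. So for some $d$,
the set $Z$ of vertices with degree in $[d,2d)$ satisfies
$|Z|\min\{2d,\lambda\}\ge T^4\Delta/\ell$. Put each vertex into $A$
independently with probability $p=\min\{1/2,\lambda/4d\}$. Let $B$ consist of
the vertices of $Z\setminus A$ that have at most $\lambda$ neighbors in $A$.
Consider an edge $uv$ with $v\in Z$. The expected number of other neighbors of
$v$ in $A$ is at most $\lambda/2$, so $\Pr(u\in A,\,v\in B)\ge p/4$ by Markov's
inequality. Thus for some choice of $A$,
\[
 e(A,B)\ge\frac{|Z|dp}{4}=\frac{|Z|\min\{2d,\lambda\}}{16}
 \ge\frac{T^4\Delta}{16\ell}>8(T+1)^3\Delta .
\]
Give each vertex an independent uniform index in $\{0,\dots,T\}$, and let $A_i$
and $B_i$ be the parts of $A$ and $B$ with index $i$. Then $e(A_i,B_i)$ has
mean $\mu>8(T+1)\Delta$ and variance at most $2\Delta\mu$. By Chebyshev's
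inequality, it is below $\mu/2$ with probability less than $1/(T+1)$. A union
bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:findthin}
Let $D$ be a positive integer. If $H-S$ has at least $2T^5D$ non-isolated
vertices whenever $|S|<T$, then $H$ has a thin frame of capacity $D$.
\end{lemma}
\begin{proof}
Let $S$ be the set of vertices of degree at least $2TD$. If $|S|\ge T$, then we
can greedily choose $T$ disjoint stars with $D$ leaves each, and these form a
thin frame. Otherwise, Lemma~\ref{lem:extract} applied to $H-S$ with
$\lambda=1$ and $\Delta=2TD$ gives a frame of degree one.
\end{proof}

We distinguish two cases.

\medskip\noindent\textbf{Case 1: $n\ge5T^5q$.}
We show that $R(G,\Gamma)\le\Lambda^\ell n=\exp(O(\log^5n))$. By
Proposition~\ref{prop:thin} and Lemma~\ref{lem:findthin}, we may assume that
$G-S$ has fewer than $2T^5q$ non-isolated vertices for some $S$ with $|S|<T$.
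Then at least $Tq$ vertices outside $S$ have all their neighbors in $S$. Some
$u\in S$ is adjacent to a set $I$ of $q$ of these vertices.

Let $\Gamma'$ be a nontrivial subgroup of $\Gamma$, and let $M$ be the maximum
of $R(G,\ker\chi)$ over the nonzero characters $\chi$ of $\Gamma'$. It is
enough to prove that $R(G,\Gamma')\le\Lambda M$. Suppose that a
$\Gamma'$-labeled host on $\Lambda M$ vertices has no zero-sum copy of $G$.
Embed $S\setminus\{u\}$ arbitrarily. There is a set $U$ of at least
$(\Lambda M-T)/q^T\ge q^4M$ unused vertices such that each embedded vertex
sends a single label to $U$. By Lemma~\ref{lem:kernel}, we may apply
Lemma~\ref{lem:rich} to $U$ with $r=q$ and all nonzero characters of $\Gamma'$.
Send $u$ to the resulting vertex $x$.

The set $P_x-P_x$ lies in no proper subgroup of $\Gamma'$, since each proper
subgroup lies in the kernel of a nonzero character. Hence, for every nonempty
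proper subset $\Sigma$ of $\Gamma'$, some $g\in P_x-P_x$ has
$\Sigma+g\ne\Sigma$. We can therefore choose nonzero elements
$g_1,\dots,g_k\in P_x-P_x$, with $k<q$, whose subset sums cover $\Gamma'$.
Choose disjoint pairs $(y_i^0,y_i^1)$ in $U\setminus\{x\}$ with
$w(xy_i^1)-w(xy_i^0)=g_i$. Assign these pairs to $k$ vertices of $I$, and embed
the rest of $G$ on unused vertices. Moving a vertex from $y_i^0$ to $y_i^1$
adds exactly $g_i$ to the label sum, whatever the other positions are. So some
copy is zero-sum, a contradiction.

\medskip\noindent\textbf{Case 2: $n<5T^5q$.}
Let $\lambda=\lambda_{q^*}(G)$. Counting earlier neighbors in a
$\lambda$-degenerate subgraph gives $\sum_v\min\{\deg v,\lambda\}\ge T^{14}q$.
Apply Lemma~\ref{lem:extract} to $G$ with $\Delta=T^{10}q\ge n$. The sets with
indices $1,\dots,T$ form a frame of capacity $q$ and degree at most $\lambda$.

Put $D=\lceil\sqrt q\rceil$. After deleting fewer than $T$ vertices, the graph
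$G[A_0\cup B_0]$ still has at least $3T\Delta$ edges, and hence at least
$\sqrt{6T\Delta}\ge2T^5D$ non-isolated vertices. By Lemma~\ref{lem:findthin},
it contains a thin frame of capacity $D$, which is disjoint from the first
frame. Put
\[
 M_0=\Lambda^\ell n,\qquad N_0=(\Lambda M_0)^{10\lambda T}.
\]
By Proposition~\ref{prop:thin}, $R(G,\Gamma')\le M_0$ for every subgroup
$\Gamma'$ of order at most $D$.

Now let $\Gamma'$ be any nontrivial subgroup, and define $M$ as in Case~1. We
claim that
\begin{equation}\label{eq:recursion1}
 R(G,\Gamma')\le\Lambda M+N_0 .
\end{equation}
Suppose that a host of this size has no zero-sum copy of $G$, and split it into
sets $U$ and $U'$ of sizes $\Lambda M$ and $N_0$. Let $\cX$ consist of the
nonzero characters of $\Gamma'$ of order at most $D$, and let $\cX'$ consist of
those of larger order. A character in $\cX'$ has a kernel of order less than
$q/D\le D$. So by Lemma~\ref{lem:kernel}, $U$ is $(\cX,M)$-free and $U'$ is
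$(\cX',M_0)$-free. Apply Lemma~\ref{lem:frame}(a) to $\cX$, $U$ and the thin
frame, and Lemma~\ref{lem:frame}(b) to $\cX'$, $U'$ and the first frame,
omitting an application if its set of characters is empty. The resulting
systems are disjoint, and each nonzero character has bias less than
$1/|\Gamma'|$ in one of them. Lemma~\ref{lem:switch} gives a zero-sum copy of
$G$. This contradiction proves \eqref{eq:recursion1}.

Iterating \eqref{eq:recursion1} along a chain of subgroups yields
$R(G,\Gamma)\le(2\Lambda)^\ell N_0$. Hence
$\log R(G,\Gamma)=O(\lambda T^2\ell^2)=O(\lambda\log^8n)$, and
Theorem~\ref{thm:general} follows.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The lower bound follows from Theorem~\ref{thm:general}, because
$\lambda_q(G)\ge q/n$. For the upper bound, fix $\delta$ and a copy of
$K_{s,s}$ in $G$ with $s\ge\delta n$. In this section and the next, all
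constants depend only on $\delta$. We may assume that $n$ is sufficiently
large, since the remaining finitely many cases can be absorbed into $C$. As
before, $\Gamma$ has order $q\ge2$ dividing $e(G)$, so $q\le n^2/2$.

We again build a switching system, but now we can afford to lose only a
constant factor in the number of edges it uses. We state the two lemmas that
make this possible and prove them in Section~\ref{sec:lemmas}. Put
\[
 \gamma=10^{-4},\qquad K=24/\gamma^2,\qquad\kappa=\delta^2/(60K).
\]
For a host set $U$, let $\cA_U(a,r)$ be the set of all $g\in\Gamma$ for which
$U$ contains disjoint pairs $\bx_1,\dots,\bx_{a'},\by_1,\dots,\by_r$, with
$a'\le a$, such that
\begin{equation}\label{eq:available}
 \sum_{i=1}^{a'}\beta(\bx_i,\by_k)=g\qquad\text{for }1\le k\le r.
\end{equation}
For $M\ge n$, define
\[
 \Phi(d,M)=\begin{cases}
 0,&d\le s/K,\\
 \frac dn\log\frac{2M}{n},&s/K<d\le\kappa n^2,\\
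 M,&d>\kappa n^2.
 \end{cases}
\]

\begin{lemma}\label{lem:range}
There is a constant $C_1$ for which the following holds. Let $\chi$ have order
$d\ge2$, let $M\ge n$, and let $U$ be a $(\{\chi\},M)$-free set with
\[
 \log(|U|/M)\ge C_1\bigl(\log^2n+\Phi(d,M)\bigr).
\]
Then $\|\chi(g)\|\ge K/s$ for some $g\in\cA_U(s,n^7)$.
\end{lemma}

\begin{lemma}\label{lem:step}
Suppose that $U$ satisfies the conclusion of Lemma~\ref{lem:range} for every
nonzero character. Give each nonzero character a weight in $[0,1]$, and suppose
that the total weight $F$ is at least $1$. Then, for one of the two choices
\[
 (a,\rho)=\Bigl(\lceil n^{0.95}\rceil,\ \frac1{4\log_2n}\Bigr),\qquad
 (a,\rho)=\Bigl(\lceil\gamma sF^{-1/4}\rceil,\ \frac18\Bigr),
\]
there is a $g\in\cA_U(a,n)$ such that the characters with $\|\chi(g)\|\ge1/a$
have total weight at least $\rho F$.
\end{lemma}

\subsection{A recursive bound}

For a nonzero character $\chi$, write $d_\chi$ for its order and put
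$M_\chi=R(G,\ker\chi)$.

\begin{proposition}\label{prop:recursion}
There is a constant $C_2$ such that
\[
 \log R(G,\Gamma)\le\max_{\chi\ne0}
 \Bigl(\log M_\chi+C_2\bigl(\log^3n+\Phi(d_\chi,M_\chi)\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
Let $N$ be the integer part of the exponential of the right-hand side, and
suppose that a host on $N$ vertices has no zero-sum copy of $G$. We build a
switching system one pair $(A_i,B_i)$ at a time, taking every $A_i$ in one side
of $K_{s,s}$ and every $B_i$ in the other. Let $U_1$ be the whole host. Before
step $i$, give each nonzero character a weight equal to its bias in the system
built so far, and let $F_i$ be the total weight. Thus $F_1=q-1$. We stop as
soon as $F_i<1$.

At step $i$, apply Lemmas~\ref{lem:kernel}, \ref{lem:range} and~\ref{lem:step}
to $U_i$. We obtain $a$, $\rho$, $g$ and pairs satisfying
\eqref{eq:available}. If $\|\theta\|\ge1/a$ and $t$ is uniform on
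$\{1,\dots,a\}$, then $|\E\,\ee(t\theta)|\le1/(2a\|\theta\|)\le1/2$. Since
$1-\cos2\pi x\le20\|x\|^2$, it follows that $\E\|t\theta\|^2\ge1/40$. Also
$e^{-x^2/4}\le1-x^2/5$ for $0\le x\le1/2$. So for some $t\le a$, multiplying
the weight of each $\chi$ by $\exp(-\frac14\|\chi(tg)\|^2)$ gives
\begin{equation}\label{eq:decrease}
 F_{i+1}\le(1-\rho/200)F_i .
\end{equation}
Assign $\bx_1,\dots,\bx_{a'}$ to a set $A_i$ of $a'$ new vertices, and
$\by_1,\dots,\by_t$ to a set $B_i$ of $t$ new vertices. Then $\beta_{ii}=tg$.
Let $U_{i+1}$ be a largest set of unused vertices of $U_i$ on which
\[
 y\longmapsto\sum_{k=1}^{a'}\bigl(w(x_k^1y)-w(x_k^0y)\bigr)
\]
is constant. Every later pair lies in $U_{i+1}$, and $A_i$ is completely joined
to every $B_j$. Hence $\beta_{ij}=0$ for all $j>i$.

We check that neither the host nor $K_{s,s}$ is exhausted. By
\eqref{eq:decrease}, there are $O(\log^2n)$ steps. Each satisfies
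$|U_{i+1}|\ge(|U_i|-4n)/q\ge|U_i|/n^2$. So if $C_2$ is large enough, then
Lemma~\ref{lem:range} applies to every $U_i$ and every nonzero $\chi$. Each
step that uses the second choice in Lemma~\ref{lem:step} starts with $F_i\ge1$
and multiplies the total weight by at most $1-1/1600$. The sum of $F_i^{-1/4}$
over these steps is therefore at most $\sum_{j\ge0}(1-1/1600)^{j/4}\le6400$.
Consequently the number of vertices used in each side of $K_{s,s}$ is at most
\[
 6400\gamma s+O(n^{0.95}\log^2n)\le s .
\]
Thus the process ends with total weight less than $1$, and
Lemma~\ref{lem:switch} gives a zero-sum copy of $G$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} assuming
Lemmas~\ref{lem:range} and~\ref{lem:step}}

For a subgroup $\Gamma'$ of order $q'$, put
$f(\Gamma')=\log(R(G,\Gamma')/n)$. If $2\le q'\le\sqrt s$, take
$\ell=\lceil\log_2(q'+1)\rceil$ in \eqref{eq:parameters}. Then $Tq'\le s$, so
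$K_{s,s}$ contains $T$ disjoint stars with $q'$ leaves each. By
Proposition~\ref{prop:thin}, $f(\Gamma')=O(\ell^5)$. Hence there is a constant
$C_3\ge1$ such that
\begin{equation}\label{eq:crude}
 f(\Gamma')\le C_3q'
\end{equation}
whenever $q'\le\sqrt s$.

Now let $\Gamma'$ be any nontrivial subgroup, and let $\chi$ be a nonzero
character of $\Gamma'$. If $d_\chi>\kappa n^2$, then $\ker\chi$ has bounded
order, and \eqref{eq:crude} gives $\Phi(d_\chi,M_\chi)=O(n)=O(q'/n)$. Otherwise
$\Phi(d_\chi,M_\chi)\le(d_\chi/n)(1+f(\ker\chi))$. So
Proposition~\ref{prop:recursion} gives a constant $C_4$ with
\begin{equation}\label{eq:recursion2}
 f(\Gamma')\le\max_{\chi\ne0}\Bigl(f(\ker\chi)
 +C_4\Bigl(\log^3n+\frac{q'}n+\frac{d_\chi}nf(\ker\chi)\Bigr)\Bigr).
\end{equation}
We claim that \eqref{eq:crude} holds for all subgroups. If $q'>\sqrt s$, then
by induction $f(\ker\chi)\le C_3q'/d_\chi$. Since $n$ is large,
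\eqref{eq:recursion2} gives
\[
 f(\Gamma')\le\frac{C_3q'}2+C_4\Bigl(\log^3n+\frac{(1+C_3)q'}n\Bigr)\le C_3q',
\]
which proves the claim. Substituting \eqref{eq:crude} into the last term of
\eqref{eq:recursion2}, we obtain
\[
 f(\Gamma')\le\max_{\chi\ne0}f(\ker\chi)+O(\log^3n+q'/n).
\]
Iterate this from $\Gamma$ down to the trivial group. The order at least halves
at each step, and there are $O(\log n)$ steps. Therefore
$f(\Gamma)=O(\log^4n+q/n)$, which proves Theorem~\ref{thm:sharp}.\qed

\section{The proofs of Lemmas~\ref{lem:range} and~\ref{lem:step}}
\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:range}}

First suppose that $d\le s/K$. Fix $x^0\in U$, and pass to a largest subset of
$U\setminus\{x^0\}$ on which $w(x^0y)$ is constant. Apply Lemma~\ref{lem:rich}
there with $r=n^7$, obtaining a vertex $x^1$. Some difference $g$ of two labels
in $P_{x^1}$ has $\chi(g)\ne0$. Then $g\in\cA_U(1,n^7)$ and
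$\|\chi(g)\|\ge1/d\ge K/s$.

From now on let $d>s/K$, and suppose that the conclusion fails. We show that in
every large set most values of $\chi\circ w$ lie in one fixed short arc, and
then we find a $\chi$-constant set of size $M$. Put
\[
 L=\lceil2Kd/s\rceil,\qquad k=\min\{L,\lfloor s/20\rfloor\},\qquad
 j=\lceil L/k\rceil,\qquad p=k/M\le1/20 .
\]
Then $k\le L\le3Kd/s$ and $j=O(1)$. Moreover, $j=1$ unless $d>\kappa n^2$. Also
put
\[
 \nu=p\Bigl(\frac{s}{15M}\Bigr)^k,\qquad N_1=n^{10}/\nu .
\]
Write $\omega(xy)=\chi(w(xy))$, with the convention $\omega(xx)=0$.

Fix disjoint sets $Q_i\subseteq U$ with $|Q_i|=2^i$, for $0\le i\le\log_2s$.
Let $V$ be a largest subset of $U\setminus\bigcup Q_i$ on which each function
$y\mapsto w(Q_i,y)$ is constant. Then $|V|\ge|U|e^{-O(\log^2n)}$. Since
$\log N_1=\log M+O(\log n+(d/n)\log(2M/n))$, and since
$(d/n)\log(2M/n)\le2M$, a sufficiently large choice of $C_1$ ensures that
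\begin{equation}\label{eq:sizeV}
 \log|V|\ge\log N_1+18k(8j-7)+M(8j-7)\log(8j-7).
\end{equation}
Here the last term vanishes unless $d>\kappa n^2$. Call a subset of $V$
\emph{large} if it has at least $N_1$ vertices.

\medskip\noindent\textbf{Claim.} \emph{If $x,y,y'$ are chosen independently and
uniformly from large sets $Z,Z',Z''$, respectively, then}
\[
 \Pr\bigl(\|\omega(xy')-\omega(xy)\|\ge j/d\bigr)\le2p .
\]

Suppose not. Then for at least a proportion $p$ of the pairs
$(y,y')\in Z'\times Z''$, the event has conditional probability at least $p$.
Fix such a pair, choose $x_1,\dots,x_s\in Z$ independently and uniformly, and
put $\theta_i=\omega(x_iy')-\omega(x_iy)$. At least $k$ of the $\theta_i$ have
norm at least $j/d$ with probability at least
\[
 \binom skp^k(1-p)^s\ge(s/M)^ke^{-2k}.
\]
When this happens, some two subset sums of $k$ such terms are at distance at
least $\min\{kj/d,1/4\}\ge2K/s$. This is clear if one term has norm at least
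$1/4$. Otherwise, choose signs that put all $k$ terms in $[j/d,1/4)$, and add
them until the sum reaches $1/4$ or the terms run out. It follows that a
uniformly random set $I\subseteq\{1,\dots,s\}$ satisfies
\begin{equation}\label{eq:bigsum}
 \Bigl\|\sum_{i\in I}\theta_i\Bigr\|\ge K/s
\end{equation}
with probability at least $2^{-k}$.

Now let $y$ and $y'$ be random as well. Since $2e^2<15$, the event
\eqref{eq:bigsum} has probability at least $\nu$. Two of the vertices
$x_1,\dots,x_s,y,y'$ coincide with probability at most $n^2/N_1\le\nu/2$. By
averaging, there are a set $X\subseteq V$ with $|X|\le s$ and an element $g$
with $\|\chi(g)\|\ge K/s$ such that at least a proportion
$\nu/(2q)\ge\nu/n^2$ of the pairs $(y,y')\in Z'\times Z''$ satisfy
\[
 y\ne y',\qquad y,y'\notin X,\qquad w(X,y')-w(X,y)=g .
\]
A set of $2n^7$ vertices meets at most a proportion $4n^7/N_1<\nu/n^2$ of all
pairs. So we can greedily choose $n^7$ disjoint pairs of this kind. Let $X^0$
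be the union of sets $Q_i$ that has size $|X|$, and match $X^0$ with $X$ to
form pairs $\bx_i$, with first entries in $X^0$. Since $w(X^0,y)$ is constant
on $V$, these pairs satisfy \eqref{eq:available}. Thus $g\in\cA_U(s,n^7)$,
contrary to our assumption. This proves the claim.

\medskip
Let $Z$ be large, and choose $x,y\in V$ and $x',y'\in Z$ independently and
uniformly. Use the claim to compare $\omega(xy)$ with $\omega(xy')$, and then
$\omega(y'x)$ with $\omega(y'x')$. All these values lie in $\frac1d\Z/\Z$, so
\begin{equation}\label{eq:close}
 \Pr\bigl(\|\omega(xy)-\omega(x'y')\|\le2(j-1)/d\bigr)\ge1-4p .
\end{equation}
Taking $Z=V$ and averaging over $x',y'$, we find a $\tau\in\frac1d\Z/\Z$ such
that $\|\omega(xy)-\tau\|\le2(j-1)/d$ with probability at least $1-4p$. Let $J$
be the set of points of $\frac1d\Z/\Z$ within distance $4(j-1)/d$ of $\tau$.
Then $|J|\le8j-7$. By \eqref{eq:close}, for \emph{every} large $Z$ we have
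$\omega(x'y')\in J$ with probability at least $1-8p$. Also $x'=y'$ with
probability at most $p$. Hence every large $Z$ contains a vertex $z$ for which
some value in $J$ occurs on at least $(1-9p)|Z|/|J|\ge e^{-18p}|Z|/|J|$ edges
from $z$ to $Z\setminus\{z\}$.

Starting from $Z=V$, choose such a vertex, replace $Z$ by the other endpoints
of these edges, and repeat. Since $pM=k$, inequality \eqref{eq:sizeV} shows
that the set remains large for $|J|M$ steps. Each chosen vertex sends a single
value in $J$ to all the later ones. At least $M$ of them send the same value,
and these form a $\chi$-constant set. This contradiction proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:step}}

We begin with an observation. Let $1\le a_1,a_2\le n$ and
$g\in\cA_U(a_1,n^3r)$. Then for every $\chi$,
\begin{equation}\label{eq:split}
 \|\chi(g')\|\ge\frac{\|\chi(g)\|}{\lceil a_1/a_2\rceil}
 \qquad\text{for some }g'\in\cA_U(a_2,r).
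\end{equation}
To see this, split the pairs $\bx_i$ in \eqref{eq:available} into at most
$\lceil a_1/a_2\rceil$ blocks of size at most $a_2$. For each $\by_k$, some
block contributes an element $g'$ satisfying the inequality. There are at most
$nq\le n^3$ choices for the block and the element, so one choice serves $r$ of
the pairs $\by_k$.

Put $a_0=\lceil n^{0.95}\rceil$. Let $\cB$ be the set of characters $\chi$ such
that $\|\chi(g)\|\le n^{-0.9}$ for all $g\in\cA_U(a_0,n)$.

First suppose that the characters outside $\cB$ have total weight at least
$F/2$. Let $E$ be a maximal subset of $\cA_U(a_0,n)$ whose subset sums are
distinct. Then $|E|\le\log_2q\le2\log_2n$, and every element of $\cA_U(a_0,n)$
is a combination of elements of $E$ with coefficients in $\{0,\pm1\}$. So each
$\chi\notin\cB$ has some $g\in E$ with $\|\chi(g)\|\ge n^{-0.9}/|E|\ge1/a_0$.
One element of $E$ serves characters of total weight at least $F/(4\log_2n)$,
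and the first choice in the lemma works.

Now suppose that the nonzero characters in $\cB$ have total weight at least
$F/2$. Put
\[
 a=\lceil\gamma sF^{-1/4}\rceil,\qquad\cA=\cA_U(a,n^4),\qquad
 \sigma=\frac{Ka}{2s^2}.
\]
By \eqref{eq:split}, we have $\|\chi(g)\|\le n^{-0.8}$ for all $\chi\in\cB$ and
$g\in\cA$. For $\chi\in\cB$, let $v_\chi\in\mathbb R^{\cA}$ be the vector whose
$g$th entry is the representative of $\chi(g)$ in $[-n^{-0.8},n^{-0.8}]$. Let
$W$ be the real span of these vectors, with the norm $\|\cdot\|_\infty$.

The key point is that $\dim W\le2$. Indeed, let $\chi_1,\chi_2,\chi_3\in\cB$.
There are only $q$ characters, so the pigeonhole principle gives integers
$c_1,c_2,c_3$, not all zero, with $|c_i|\le q^{1/3}\le n^{2/3}$ and
$\sum c_i\chi_i=0$. The entries of $\sum c_iv_{\chi_i}$ are then integers of
absolute value at most $3n^{2/3-0.8}<1$. So this vector is zero, and any three
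of the $v_\chi$ are linearly dependent.

For distinct $\chi,\chi'\in\cB$, apply the hypothesis of the lemma to
$\chi-\chi'$, and then apply \eqref{eq:split} with $a_1=s$ and $a_2=a$. This
gives $\|v_\chi-v_{\chi'}\|_\infty\ge\sigma$. Put $\xi=\sqrt F/6$. If
$\xi\le1$, then no nonzero $\chi\in\cB$ has $\|v_\chi\|_\infty<\xi\sigma$,
because $0\in\cB$. If $\xi>1$, then comparing volumes of balls in $W$ shows
that at most $(2\xi+1)^2\le F/4$ characters do. Each weight is at most $1$. So
in both cases the characters in $\cB$ with $\|v_\chi\|_\infty\ge\xi\sigma$ have
total weight at least $F/4$.

Finally, there are $g_1,g_2\in\cA$ such that
$\|v\|_\infty\le|v(g_1)|+|v(g_2)|$ for all $v\in W$. This is clear if
$\dim W=1$. If $\dim W=2$, choose two coordinate functionals on $W$ whose
determinant has the largest absolute value. By Cramer's rule, every coordinate
functional is a combination of these two with coefficients in $[-1,1]$.
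Consequently, for one $g\in\{g_1,g_2\}$, characters of total weight at least
$F/8$ satisfy
\[
 \|\chi(g)\|\ge\frac{\xi\sigma}2=\frac{Ka\sqrt F}{24s^2}\ge\frac1a ,
\]
where we used $a^2\ge\gamma^2s^2/\sqrt F$ and $K\gamma^2=24$. Since
$\cA\subseteq\cA_U(a,n)$, the second choice in the lemma works.\qed

\begin{thebibliography}{99}

\bibitem{AlonCaro}
N. Alon and Y. Caro, On three zero-sum Ramsey-type problems,
\emph{J. Graph Theory} \textbf{17} (1993), 177--192.

\bibitem{AKS}
N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and
related Ramsey-type questions, \emph{Combin. Probab. Comput.} \textbf{12}
(2003), 477--494.

\bibitem{BD1990}
A. Bialostocki and P. Dierker, Zero sum Ramsey theorems,
\emph{Congr. Numer.} \textbf{70} (1990), 119--130.

\bibitem{BD1992}
A. Bialostocki and P. Dierker, On the Erd\H{o}s--Ginzburg--Ziv theorem and the
Ramsey numbers for stars and matchings, \emph{Discrete Math.} \textbf{110}
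(1992), 1--8.

\bibitem{Caro1992}
Y. Caro, On zero-sum Ramsey numbers --- complete graphs,
\emph{Quart. J. Math.} \textbf{43} (1992), 175--181.

\bibitem{Caro1993}
Y. Caro, Zero-sum bipartite Ramsey numbers,
\emph{Czechoslovak Math. J.} \textbf{43} (1993), 107--114.

\bibitem{Caro1994}
Y. Caro, A complete characterization of the zero-sum (mod 2) Ramsey numbers,
\emph{J. Combin. Theory Ser. A} \textbf{68} (1994), 205--211.

\bibitem{Caro1996}
Y. Caro, Zero-sum problems --- a survey, \emph{Discrete Math.} \textbf{152}
(1996), 93--113.

\bibitem{ChiHe}
C. Chi and J. He, On zero-sum Ramsey numbers of complete bipartite graphs,
arXiv:2606.29216, 2026.

\bibitem{ChiHeZ3}
C. Chi and J. He, On a problem concerning $\Z_3$-Ramsey numbers,
arXiv:2609.27788, 2026.

\bibitem{CD}
L. Colucci and M. D'Emidio, A linear upper bound on the zero-sum Ramsey number
of forests in $\Z_p$, arXiv:2512.06229, 2025.

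\bibitem{CFS}
D. Conlon, J. Fox and B. Sudakov, Recent developments in graph Ramsey theory,
in \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 2015,
49--118.

\bibitem{CTV}
K. Costello, T. Tao and V. Vu, Random symmetric matrices are almost surely
nonsingular, \emph{Duke Math. J.} \textbf{135} (2006), 395--413.

\bibitem{Erdos1947}
P. Erd\H{o}s, Some remarks on the theory of graphs,
\emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

\bibitem{EGZ}
P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory,
\emph{Bull. Res. Council Israel} \textbf{10F} (1961), 41--43.

\bibitem{ErdosSzemeredi}
P. Erd\H{o}s and E. Szemer\'edi, On a Ramsey type theorem,
\emph{Period. Math. Hungar.} \textbf{2} (1972), 295--299.

\bibitem{FoxSudakov}
J. Fox and B. Sudakov, Dependent random choice,
\emph{Random Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{HS}
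E. Heath and A. Simmons, A linear upper bound on the $\Z_p$-Ramsey number of
graphs with sufficiently large $2$-packing, arXiv:2605.21817, 2026.

\bibitem{KLMS}
J. Katz, X. Lian, A. Malekshahian and A. Shapiro, A linear upper bound for
zero-sum Ramsey numbers of bounded degree graphs, arXiv:2512.17790, 2025.

\bibitem{Shapiro}
A. Shapiro, A linear upper bound on zero-sum Ramsey numbers of $d$-degenerate
graphs in $\Z_p$, arXiv:2604.10864, 2026.

\bibitem{WangWang}
L. Wang and G. Wang, Zero-sum Ramsey numbers of forests, cycles and complete
bipartite graphs, arXiv:2611.14160, 2026.

\end{thebibliography}
\end{document}
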